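\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title[Sharp a priori estimates for the Lane--Emden system in the plane]{Sharp a priori estimates for positive solutions of the Lane--Emden system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\D{\Delta}
\def\O{\Omega}
\def\de{\partial}
\def\eps{\varepsilon}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fe{\mathfrak{e}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
We find the optimal dependence on the exponents of the a priori bounds for positive solutions of the superlinear Lane--Emden system in a bounded planar Lipschitz domain. This proves a conjecture of Kamburov and Sirakov, and shows that for large exponents the solutions are uniformly bounded exactly when each exponent is at most exponential in the other. We also obtain the best constant as both exponents tend to infinity. In a simply connected domain all solutions attain it asymptotically, and their energy is quantized, whatever the ratio of the exponents.
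\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^2$ be a bounded Lipschitz domain (locally, the region above a Lipschitz graph). This paper is about the size of the solutions $(u,v)\in[C^2(\O)\cap C(\overline\O)]^2$ of
\begin{equation}\label{LE}
\begin{cases}
-\D u=v^p,\quad u>0 &\text{in }\O,\\
-\D v=u^q,\quad v>0 &\text{in }\O,\\
u=v=0&\text{on }\de\O,
\end{cases}
\end{equation}
in the whole superlinear range $p,q>0$, $pq>1$. We write
\[
\alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1},\qquad \sigma=\frac1{p+1}+\frac1{q+1},
\]
so that the equations are invariant under $(u,v)\mapsto(r^\alpha u(r\,\cdot),r^\beta v(r\,\cdot))$. The energy of a solution is
\[
E=\int_\O\nabla u\cdot\nabla v=\int_\O u^{q+1}=\int_\O v^{p+1}.
\]
In the plane, least energy solutions exist for all these exponents, and one would like to know what happens to solutions when $p$ or $q$ becomes large.

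For $p=q$ the system reduces to $-\D u=u^p$, and in smooth domains the picture is well understood. After the work of Ren and Wei \cite{RW} and Adimurthi and Grossi \cite{AG} on least energy solutions, it was shown in \cite{DGIP}, \cite{Th} that if $pE$ is bounded, then $\|u\|_\infty\to\sqrt e$ and $pE$ is quantized in multiples of $8\pi e$. Kamburov and Sirakov \cite{KS1} proved that all solutions are bounded independently of large $p$. The bound on $pE$ holds in simply connected domains, by a result of Battaglia \cite{Ba}. Chen, Li and Zou \cite{CLZ} extended the asymptotic analysis to systems with $|p-q|$ bounded.

In \cite{KS2}, Kamburov and Sirakov considered \eqref{LE} in $C^2$ domains, for
\begin{equation}\label{kappa}
p\ge1,\qquad q\ge1,\qquad pq-1\ge\kappa>0.
\end{equation}
They proved that the solutions are uniformly bounded if $p$ and $q$ are comparable, and that $pE$ is then bounded in star-shaped domains. They also showed that $\|v\|_\infty$ has order $\log q$ when $p=1$ and $\O$ is a disk. They conjectured that both components are always bounded by $C(\kappa,\O)\log(pq)$, and asked for the optimal relation between $p$ and $q$ under which solutions remain bounded.

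The closest work since then is the recent preprint of Guo and Pu \cite{GP}, set in smooth domains. For $q\ge p\ge2$, and \emph{assuming} $pE\le E_0$, they show that $\|u\|_\infty\le C$ and $\|v\|_\infty\le C(1+\frac1p\log\frac{q+1}{p+1})$, with $C=C(\O,E_0)$. Under the same assumption they prove that, as $p\to\infty$, the energy concentrates at finitely many points, each carrying at least $(4\pi e+o(1))\sigma$. For comparable exponents they obtain the exact quantization, the heights of the peaks, and the energy bound in simply connected domains. In the disk they also determine the heights when $q/p\to\infty$, in terms of $(\log q)/p$. The energy assumption can fail in general domains; see Remark \ref{annulus}.

Our main result gives the exact order of the a priori bound in every Lipschitz domain, with no assumption on the energy or on the relative size of the exponents.

\begin{theorem}\label{main}
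There is a constant $C\ge1$, depending only on $\O$, such that for all $p,q>0$ with $pq>1$, every solution of \eqref{LE} satisfies
\begin{equation}\label{bounds}
\|u\|_{\infty}\le C^{1+\alpha}\Big(1+\frac{\log(p+1)}{q+1}\Big),\qquad
\|v\|_{\infty}\le C^{1+\beta}\Big(1+\frac{\log(q+1)}{p+1}\Big).
\end{equation}
Every least energy solution satisfies the opposite inequalities, with $C$ replaced by $1/C$.
\end{theorem}

The factors $C^\alpha$ and $C^\beta$ reflect the scaling. Under \eqref{kappa} we have $\alpha,\beta\le4+4/\kappa$, so Theorem \ref{main} proves the conjecture in \cite{KS2}. It also answers the question raised there: \emph{in any given $\O$, the solutions corresponding to a set of exponents satisfying \eqref{kappa} are uniformly bounded if and only if, for some constant $K$,}
\[
\log q\le Kp\quad\text{and}\quad\log p\le Kq\qquad\text{on that set}.
\]

When both exponents are large we can identify the best constant, and it does not depend on the domain. For $\ell\ge0$ let $\Theta(\ell)$ be the root $s\ge1$ of $s-1-\log s=\ell$, and set
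\[
\Phi(p,q)=e^{q/(p+q)}\,\Theta\Big(\frac{\log(q+1)}{p+1}\Big).
\]

\begin{theorem}\label{sharp}
Consider any sequence of solutions of \eqref{LE} with $\min(p,q)\to\infty$.
\begin{itemize}
\item[(i)] We have $\|u\|_\infty\le(1+o(1))\Phi(q,p)$ and $\|v\|_\infty\le(1+o(1))\Phi(p,q)$.
\item[(ii)] If $E=O(\sigma)$, then both relations in {\rm(i)} are equalities. Moreover, along a subsequence, the measures $\sigma^{-1}u^{q+1}dx$ and $\sigma^{-1}v^{p+1}dx$ converge weakly on $\overline\O$ to $4\pi e\sum_{j=1}^k\delta_{x_j}$, for some $k\ge1$ distinct points $x_j\in\O$.
\end{itemize}
\end{theorem}

The hypothesis in (ii) holds for least energy solutions in every domain. By the next theorem, it holds for \emph{all} solutions if the domain is simply connected.

\begin{theorem}\label{energy}
Let $\O$ be simply connected. There is $C=C(\O)$ such that for all $p,q>0$ with $pq>1$, every solution of \eqref{LE} satisfies
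\[
C^{-1-\alpha-\beta}\sigma\le E\le C^{1+\alpha+\beta}\sigma .
\]
\end{theorem}

Finally, we compute the rate of blow-up of least energy solutions when one exponent is fixed. The limit problem in this regime was studied in \cite{AST}. Let $G$ denote the Dirichlet Green function of $-\D$ in $\O$.

\begin{theorem}\label{fixed}
Fix $p>0$. Least energy solutions of \eqref{LE} satisfy
\[
\lim_{q\to\infty}\frac{\|v\|_\infty}{\log q}=\frac1{4\pi}\Big(\max_{x\in\O}\int_\O G(x,y)^{p+1}\,dy\Big)^{-1/p}.
\]
\end{theorem}

For $p=1$ in the unit disk this limit equals $2$. We do not know whether, for fixed $p$, logarithmic growth occurs for every solution in every simply connected domain.

The interior part of the proof of \eqref{bounds} is short. Circular means of $v$ are concave in the logarithm of the radius. For $p\le q$, this forces the mass of $u^q$ to be $O(1/p)$ in balls of radius about $e^{-p/2}$, even when its total mass is of order one, and this local bound replaces the energy assumption. At the boundary we use a Rellich identity with a vector field which is holomorphic near $\de\O$, a local relative of the conformal Pohozaev identity in \cite{Ba}, together with a reverse H\"older inequality. Since moving planes are avoided, we need neither a smooth boundary nor $p,q\ge1$. The hardest point is Theorem \ref{sharp}(ii) when $q$ is exponentially large in $p$. The two sources then live on different scales, and we have to show that $u^q$ does not split at an intermediate one. For this we use a virial identity, whose uncontrolled term has the right sign by the isoperimetric inequality.

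In the next section we prove \eqref{bounds} and Theorem \ref{energy}. Section \ref{seclarge} contains the proof of Theorem \ref{sharp}. The lower bounds in Theorem \ref{main}, and Theorem \ref{fixed}, are proved in the last section.

\section{Proofs of the a priori estimates}

\subsection{Preliminaries}
By symmetry \emph{we assume from now on that $p\le q$}. Unless stated otherwise, $C,c$ are positive constants depending only on $\O$. We set
\[
P=p+1,\quad Q=q+1,\quad \ell=\frac{\log Q}{P},\quad M=\max u,\quad N=\max v,\quad F=\frac{u^Q}Q+\frac{v^P}P.
\]
Note that $p\beta=\alpha+2$, $q\alpha=\beta+2$ and $P\beta=Q\alpha=\alpha+\beta+2$. If $p>1$, then $\alpha\le\beta\le2/(p-1)$. We also write $\Gamma(x)=-\frac1{2\pi}\log|x|$, $G[f]=\int_\O G(\cdot,y)f(y)\,dy$, $d_\O=\diam\O$,
\[
d(x)=\operatorname{dist}(x,\de\O),\qquad \O_\delta=\{x\in\O: d(x)\ge\delta\},\qquad B^x=B_{d(x)/2}(x),
\]
and $w_*(x)=\inf_{B^x}w$.

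The Green function satisfies
\begin{gather}
\frac1{2\pi}\log\frac{d(x)}{|x-y|}\le G(x,y)\le\frac1{2\pi}\log\frac{d_\O}{|x-y|},\label{G1}\\
G(x,y)\le C\log\Big(1+\sqrt{d(x)/|x-y|}\Big).\label{G2}
\end{gather}
Here \eqref{G1} follows by comparison with disks, and gives $\|G(x,\cdot)\|_r\le Cr$ for $r\ge1$. For \eqref{G2}, let $\xi\in\de\O$ be nearest to $x$. There is a segment $[\xi,\xi']$ of fixed length outside $\O$ with $\operatorname{dist}(\xi',\O)\ge c$. The map $z\mapsto(z-\xi)/(z-\xi')$ is uniformly bi-Lipschitz on $\O$ and sends it into $\mathbb C\setminus(-\infty,0]$. It remains to compare with the Green function of the slit plane,
\[
\frac1{2\pi}\log\frac{|\sqrt z+\overline{\sqrt w}|}{|\sqrt z-\sqrt w|}\le\frac1\pi\log\Big(1+2\sqrt{|z|/|z-w|}\Big).
\]

We recall the dual description of least energy solutions; compare \cite[Section 2.2]{GP}. Let $\Lambda$ be the norm of the compact operator $G:L^{P/p}\to L^Q$. Each solution satisfies $\|u\|_Q\le\Lambda\|v\|_P^p$, that is, $E\ge\Lambda^{-1/(1-\sigma)}$. Take $f,g\ge0$ of unit norm in $L^{P/p}$, $L^{Q/q}$ with $\int gG[f]=\Lambda$. Then $G[f]=\Lambda g^{1/q}$ and $G[g]=\Lambda f^{1/p}$, so suitable multiples of these functions solve \eqref{LE} and give equality. Thus least energy solutions exist and satisfy
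\begin{equation}\label{least}
\|u\|_Q=\Lambda\|v\|_P^p,\qquad E=E_{\min}=\Lambda^{-1/(1-\sigma)}.
\end{equation}
Testing with the indicator of a ball of radius $ce^{-1/(2\sigma)}$, and using Young's convolution inequality and Stirling's formula, we get from \eqref{G1}
\[
\frac{c^\sigma}{4\pi e\sigma}\le\Lambda\le\Big\|\frac1{2\pi}\log^+\frac{d_\O}{|\cdot|}\Big\|_{1/\sigma}\le\frac{(C/\sigma)^\sigma}{4\pi e\sigma}.
\]
Since $\sigma/(1-\sigma)=(\alpha+\beta)/2$ and $\sigma^{\sigma/(1-\sigma)}\ge1/e$, it follows that
\begin{equation}\label{Emin}
E_{\min}\ge C^{-1-\alpha-\beta}\sigma;\qquad \sigma\Lambda\to\frac1{4\pi e}\ \text{ and }\ \frac{E_{\min}}\sigma\to4\pi e\quad\text{as }\sigma\to0.
\end{equation}

The first lemma is known; see \cite{So} and \cite[Lemma 2.1]{GP}.

\begin{lemma}\label{compare}
We have $u^Q/Q\le v^P/P$ in $\O$. Moreover, $M\ge C^{-\alpha}$ and $N\ge C^{-\beta}$.
\end{lemma}
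\begin{proof}
Let $k=P/Q\le1$ and $w=k^{-1/Q}v^k$. In the set $\{u>w\}$,
\[
-\D w\ge k^{1-1/Q}v^{k-1}u^q\ge k^{1-1/Q}v^{k-1}w^q=v^p=-\D u,
\]
so this set is empty by the maximum principle. The lower bounds follow by combining $M\le CN^p$ and $N\le CM^q$.
\end{proof}

In the next lemma, the linear dependence on $s$ is essential.

\begin{lemma}\label{super}
Let $w\in C^2(B_{2r})$ be positive and superharmonic, and let $m=\inf_{B_r}w$. Then, for an absolute constant $C$ and all $s\ge0$,
\[
\int_{B_r}(-\D w)\le Cm,\qquad \int_{B_r}w^{s+1}\le C(s+1)\,m\int_{B_r}w^s .
\]
\end{lemma}
\begin{proof}
Take $r=1$ and write $w=h+G_0[-\D w]$, where $G_0$ is the Green function of $B_{3/2}$ and $h>0$ is harmonic. The first inequality holds because $G_0\ge c$ on $B_1\times B_{5/4}$. For $x,x'\in B_1$ and $y\in B_{3/2}$ we have
\[
G_0(x,y)+|\nabla_xG_0(x,y)|\le C\frac{G_0(x',y)}{|x-y|},\qquad h(x)+|\nabla h(x)|\le Ch(x');
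\]
for $|y|\ge5/4$, and for $h$, this is Harnack's inequality. Hence $\int_S(w+|\nabla w|)\le Cm|S|^{1/2}$ for each measurable $S\subset B_1$. With $S_t=B_1\cap\{w>t\}$, the embedding $W^{1,1}(B_1)\subset L^2(B_1)$ gives
\[
\int_{B_1}(w-t)^+\le C|S_t|^{1/2}\int_{S_t}(w+|\nabla w|)\le Cm|S_t|,\qquad t\ge0.
\]
If $s=0$, take $t=0$. Otherwise multiply by $s(s+1)t^{s-1}$ and integrate in $t$.
\end{proof}

Lemma \ref{super} yields
\begin{equation}\label{localmass}
c\,d(x)^2v_*(x)^p\le\int_{B^x}v^p\le Cu_*(x),\qquad c\,d(x)^2u_*(x)^q\le\int_{B^x}u^q\le Cv_*(x).
\end{equation}
Substituting one inequality in the other, we obtain bounds of a classical type (cf.\ \cite{SZ}):
\begin{equation}\label{universal}
u_*\le(C/d)^\alpha,\qquad v_*\le(C/d)^\beta.
\end{equation}

Fix $x_0\in\O$ and put
\[
\phi=\min(1,G(x_0,\cdot)),\qquad a=\int_\O\phi v^p,\qquad b=\int_\O\phi u^q,\qquad I=\int_\O\frac{v^P}d .
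\]
By Harnack's inequality, $c\phi(y)\le G(z,y)\le C\phi(y)/|z-y|$ for $z$ in a fixed compact subset of $\O$ and all $y\in\O$. Hence, with constants depending also on the compact set $\cK\subset\O$,
\begin{equation}\label{ab}
ca\le u_*\le Ca,\qquad cb\le v_*\le Cb\qquad\text{on }\cK.
\end{equation}

The following proposition takes the place of the moving planes method.

\begin{prop}\label{rellich}
We have $I\le CPab\le PC^{1+\alpha+\beta}$. If $\O$ is simply connected, then in addition $I\le CE$ and $ab\le CE/P$.
\end{prop}

\begin{proof}
We use the following facts about Lipschitz domains \cite{Da}, \cite{JK}, \cite{Ve}, in which $\nu$ is the outer normal. Harmonic measure with pole $x$ has density $\cP(x,\cdot)=-\de_\nu G(x,\cdot)\in L^2(\de\O)$, and gives mass at least $c$ to $\de\O\cap B_{2d(x)}(x)$. If $f$ is bounded and $w=G[f]$, then the nontangential maximal function of $\nabla w$ is in $L^2(\de\O)$, and $\nabla w$ has the nontangential limit $w_\nu\nu$ a.e., where $-w_\nu=\int_\O\cP(x,\cdot)f(x)\,dx$. We estimate the finite quantity $J=\int_{\de\O}u_\nu v_\nu$ from both sides.

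\smallskip\noindent\emph{The lower bound.}
By the Cauchy--Schwarz inequality, $\int_{\de\O}\cP(x,\cdot)^2\ge c/d(x)$. By \eqref{G2} and the maximum principle, $v\ge cv_*(x)G(x,\cdot)$ outside $B^x$. Hence $-v_\nu\ge cv_*(x)\cP(x,\cdot)$, and likewise for $u$. Taking $x=x_0$ gives $J\ge cab$. Also,
\[
J=\int_\O v^p(x)\Big(\int_{\de\O}\cP(x,\cdot)(-v_\nu)\Big)dx\ge c\int_\O\frac{v^pv_*}d .
\]
If $y\in B^x$, then $|B^x\cap B^y|\ge c|B^y|$, so $v_*(x)\le Cv_*(y)$ by Lemma \ref{super} with $s=0$. The same lemma with $s=p$ now gives $\int_{B^x}v^P/d\le CP\int_{B^x}v^pv_*/d$. Covering $\O$ by balls $B^x$ with bounded overlap, we conclude that
\begin{equation}\label{Jlow}
ab\le CJ,\qquad I\le CPJ.
\end{equation}

\noindent\emph{The vector field.}
Identify $\R^2$ with $\mathbb C$. A partition of unity gives a continuous unit field $Y$ on $\de\O$ with $Y\cdot\nu\ge c$ a.e. Since $\de\O$ has zero area, $Y$ is a uniform limit of rational functions with poles off $\de\O$ (the Hartogs--Rosenthal theorem \cite{Ga}). Cutting one of them off near its poles, we get a smooth field $X$ on $\R^2$, holomorphic near $\de\O$, with $X\cdot\nu\ge c$.

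If $\O$ is simply connected, $X$ can be taken entire. Indeed, for small $t>0$ the loop $\xi\mapsto\xi-tY(\xi)$ lies in $\O$, where it can be contracted to $x_0$. So $Y$ is homotopic to $\xi-x_0$ through nonvanishing fields, and $Y=(\xi-x_0)e^{g}$ with $g$ continuous. Every continuous real function on a Jordan curve is a uniform limit of harmonic polynomials (the Walsh--Lebesgue theorem \cite{Ga}). We choose a complex polynomial $g_1$ with $\operatorname{Im}g_1$ close to $\operatorname{Im}g$, and take $X=(z-x_0)e^{g_1(z)}$.

\smallskip\noindent\emph{The upper bound.}
Integrate the divergence of
\[
(X\cdot\nabla u)\nabla v+(X\cdot\nabla v)\nabla u-(\nabla u\cdot\nabla v)X+FX
\]
over smooth domains approximating $\O$ from inside, as in \cite{Ve}. The nontangential bounds allow us to pass to the limit, and we obtain the Rellich identity
\begin{equation}\label{Rid}
\int_{\de\O}(X\cdot\nu)u_\nu v_\nu=\int_\O F\dv X+8\operatorname{Re}\int_\O\psi\,\de_zu\,\de_zv,\qquad\psi=\de_{\bar z}X|_\O\in C_c^\infty(\O).
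\end{equation}
We bound the last term by a symmetrization, as in \cite{De}. Let $\cK\subset\O$ be a compact neighborhood of $\operatorname{supp}\psi$. For $z\in\operatorname{supp}\psi$ and $x\in\O$,
\[
\de_zG(z,x)=-\frac{\mathbf 1_\cK(x)}{4\pi(z-x)}+O(\phi(x)).
\]
The area integral $H(x)=\int\psi(z)(z-x)^{-1}$ is a smooth function of $x$, so
\[
\int\frac{\psi(z)}{(z-x)(z-y)}=\frac{H(x)-H(y)}{x-y}
\]
is bounded on $\cK\times\cK$. Therefore $|\int\psi\,\de_zG(\cdot,x)\,\de_zG(\cdot,y)|\le C\phi(x)\phi(y)$, and the last term in \eqref{Rid} is $O(ab)$. Thus $J\le CE/P+Cab$. If $\O$ is simply connected, then $\psi=0$ and $J\le CE/P$, which with \eqref{Jlow} proves the second assertion.

In general we have $I\le C_0E+CPab$. Let $\delta=1/(2C_0)$. Covering $\O_\delta$ by finitely many balls $B^x$ and using Lemma \ref{super}, \eqref{localmass} and \eqref{ab}, we get
\[
E\le\delta I+\int_{\O_\delta}v^P\le\delta I+CPab.
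\]
Hence $I\le CPab$. Finally, $ab\le C^{1+\alpha+\beta}$ by \eqref{universal} and \eqref{ab}.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{main}}\label{secupper}
There are three steps.

\medskip\noindent\emph{Step 1. The boundary layer.}
By H\"older's inequality,
\[
u(x)\le\Big(\int_\O G(x,y)^Pd(y)^p\,dy\Big)^{1/P}I^{p/P}.
\]
By \eqref{G2}, the region $|x-y|\le d(x)$ contributes at most $(CP)^Pd(x)^{p+2}$ to the integral. Elsewhere $d(y)\le2|x-y|$, and the integrand is at most $C^Pd(x)^{P/2}|x-y|^{(p-1)/2}$. Since $I\le PC^{P\beta}$ and $p\beta=\alpha+2$, we obtain, for some large $C_1=C_1(\O)$,
\begin{equation}\label{decay}
u(x)\le P^2C_1^{\alpha+3}\sqrt{d(x)}.
\end{equation}
Set $R=C_1^{-6}P^{-4}$. Then
\begin{equation}\label{layer}
u^q\le C_1^{q\alpha}=C_1^{\beta+2}\quad\text{in }\O\setminus\O_R.
\end{equation}
The function $G[u^q\mathbf 1_{\O_R}]\le v$ attains its maximum in $\O_R$. By \eqref{G2} and the symmetry of $G$, we have $G[\mathbf 1_{\O\setminus\O_R}]\le C\sqrt R$. Hence
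\begin{equation}\label{reduce}
N\le\max_{\O_R}v+C^{1+\beta}P^{-2}.
\end{equation}

\medskip\noindent\emph{Step 2. Circular means.}
Fix $x\in\O_R$. For $t>0$ let $r_t=Re^{-t/2}$, and let $V(t)$ be the mean of $v$ on $\de B_{r_t}(x)$. Then
\[
V'(t)=\frac1{4\pi}\int_{B_{r_t}(x)}u^q,
\]
so $V$ is positive, increasing and concave.

{\it We claim that $V(P)\le A$, where $A\le C^{1+\beta}$ is independent of $x$, and $A\to e$ as $p\to\infty$.}

The mean of $v$ in $B_{r_t}(x)$ is at least $V(t)$, and $B_{r_t}(x)\subset B^x$ for $t\ge3$. If $p<2$, then $R\ge c$, and Lemma \ref{super} and \eqref{universal} give $V(P)\le V(3)\le Cv_*(x)\le C^{1+\beta}$. If $p\ge2$, then $\alpha\le2$, and by Jensen's inequality, \eqref{localmass} and \eqref{universal},
\[
\pi R^2e^{-P}V(P)^p\le\int_{B^x}v^p\le CR^{-2}.
\]
So we can take $A=e^{P/p}(CP^{16})^{1/p}$, which proves the claim.

By concavity and positivity, it follows that
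\begin{equation}\label{concave}
V(t)\le A\max(1,t/P),\qquad\int_{B_{r_P}(x)}u^q=4\pi V'(P)\le\frac{4\pi A}P.
\end{equation}

\medskip\noindent\emph{Step 3. Conclusion.}
Take $t=\log Q+P\log^+N$. Lemma \ref{compare} gives $M^q\le e^t$, so
\[
v(x)=V(t)+\int_t^\infty V'\le V(t)+\tfrac14M^qr_t^2\le V(t)+R^2.
\]
Together with \eqref{reduce} and \eqref{concave}, this yields
\begin{equation}\label{key}
N\le A'\max(1,\ell+\log^+N),\qquad A'=A+C^{1+\beta}P^{-2}.
\end{equation}
Since $\log^+N\le\sqrt N$, we obtain $N\le2A'(1+\ell)+A'^2\le C^{1+\beta}(1+\ell)$. As $(1+\ell)^P\le Q$, Lemma \ref{compare} then gives
\begin{equation}\label{Mbound}
M^Q\le QN^P\le Q^2C^{(1+\beta)P}=Q^2C^{P+\alpha Q}.
\end{equation}
Hence $M\le C^{1+\alpha}$, and \eqref{bounds} is proved. \qed

\subsection{Proof of Theorem \ref{energy}}
The lower bound is in \eqref{Emin}. Proposition \ref{rellich} gives $E\le d_\O I\le PC^{1+\alpha+\beta}$, which suffices for bounded $p$. So let $p$ be large. Then $\alpha,\beta\le2$, both $M$ and $A$ are at most $C$, and $\int u^q\le E+|\O|\le CP$.

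Since $I\le CE$, there is $\delta=\delta(\O)$ such that $E\le2\int_\cK v^P$, where $\cK=\O_\delta$. We may assume $R\le\delta$. The function $G[v^p\mathbf 1_\cK]\le M$ is harmonic outside $\cK$, so it is at most $CM\phi$. Thus
\[
E\le2\int_\O u^q\,G[v^p\mathbf 1_\cK]\le Cb,
\]
and $ab\le CE/P$ implies $a\le C/P$.

For $x\in\cK$, Green's formula in $B_{r_P}(x)$ gives $v(x)\le A+w(x)$, where
\[
w(x)=\int_\O\log^+\frac{r_P}{|x-y|}\,u^q(y)\,dy.
\]
By H\"older's inequality and the second estimate in \eqref{concave},
\[
\int_\cK w^{2P}\le\Big(\frac CP\Big)^{2P-1}\iint\Big(\log^+\frac{r_P}{|x-y|}\Big)^{2P}u^q(y)\,dx\,dy\le\Big(\frac CP\Big)^{2P-1}(CP)^{2P}\,CP.
\]
Hence $\int_\cK v^{2P}\le C_2^P$. Splitting $\cK$ according to whether $v\le2C_2$ or not, we find
\[
\frac E2\le2C_2\int_\cK v^p+2^{-P}\le Ca+2^{-P}\le\frac CP,
\]
as required. \qed

\begin{remark}\label{annulus}\rm
In an annulus, maximizing among radial functions in the definition of $\Lambda$ produces a radial solution. Its components are concave in $\log|x|$, so $M\le Cu_*(x_0)$ and $N\le Cv_*(x_0)$. For $q\ge p\ge2$ it follows that $N\le C$ and $c\le M\le Ca\le CE^{p/P}$. So in general domains neither the energy bound nor the lower bound in Theorem \ref{main} holds for all solutions.
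\end{remark}

\section{The case of two large exponents}\label{seclarge}

Here we prove Theorem \ref{sharp}. We omit the index of the sequence, and pass to subsequences freely. We may assume that $q/p\to\theta\in[1,\infty]$ and $\ell\to\ell_\infty\in[0,\infty]$. Then $\Phi(q,p)\to e^{1/(1+\theta)}$. For a vector field $X$ we write
\[
k_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},
\]
and we fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$.

\subsection{Proof of Theorem \ref{sharp}(i)}
Suppose $\theta=\infty$. Then \eqref{Mbound} gives $M\le1+o(1)$. By \eqref{key}, the number $s=\max(1,N/e)$ satisfies $s\le(1+o(1))(\ell+1+\log s)$. Hence $s\le(1+o(1))\Theta(\ell)$, as required.

Suppose $\theta<\infty$. Then $\ell\to0$ and $N\to N_\infty<\infty$. By Lemma \ref{compare},
\[
M\le M_1:=(QN^P/P)^{1/Q}\to N_\infty^{1/\theta}.
\]
So it is enough to show that $\log N_\infty\le\theta/(1+\theta)$, and we may assume $N_\infty>1$.

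Let $v(x_v)=N$. By \eqref{G2}, \eqref{layer} and $\int u^q\le CP$, we have $v\le CP^3\sqrt d$ where $d\le R/2$. Hence $d(x_v)\ge cP^{-6}$. Put $\eps=(pN^p)^{-1/2}$, which is exponentially small, and
\[
U(y)=q\Big(\frac{u(x_v+\eps y)}{M_1}-1\Big),\qquad W(y)=p\Big(\frac{v(x_v+\eps y)}N-1\Big).
\]
Then $U,W\le0=W(0)$, and
\[
-\D U=\frac q{pM_1}\Big(1+\frac Wp\Big)^p,\qquad-\D W=\frac Q{PM_1}\Big(1+\frac Uq\Big)^q.
\]
Both coefficients tend to the same $c_0>0$. For fixed $r$, \eqref{G1} gives $G(x_v,\cdot)\ge\frac p{4\pi}(\log N_\infty-o(1))$ in $B_{r\eps}(x_v)$. Green's formula for $u(x_v)\le M_1$ and for $v(x_v)=N$ therefore yields
\begin{equation}\label{masses}
\frac1{4\pi}\int_{B_r}(-\D U)\le\frac\theta{\log N_\infty}+o(1),\qquad\frac1{4\pi}\int_{B_r}(-\D W)\le\frac1{\log N_\infty}+o(1).
\end{equation}

By Harnack's inequality $W$ is locally bounded, and $U$ is either locally bounded or tends to $-\infty$ locally uniformly. In the second case $W\to0$ and $-\D U\to c_0$, contrary to \eqref{masses} for large $r$. So we obtain nonpositive limits, still denoted by $U,W$, with $-\D U=c_0e^W$ and $-\D W=c_0e^U$ in $\R^2$, and
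\[
m_1:=\frac{c_0}{4\pi}\int e^W\le\frac\theta{\log N_\infty},\qquad m_2:=\frac{c_0}{4\pi}\int e^U\le\frac1{\log N_\infty}.
\]
These masses satisfy the known identity $m_1+m_2=m_1m_2$ (see \cite{CK}), whose proof we recall. The function $U(x)-\frac{c_0}{2\pi}\int\log\frac{1+|y|}{|x-y|}e^{W(y)}dy$ is harmonic and at most $C\log(1+|x|)$, hence constant. The same holds with $U$ and $W$ exchanged. Thus, for compactly supported $X$,
\[
c_0\int(e^U+e^W)\dv X=\frac{c_0^2}{2\pi}\iint k_X(x,y)e^{U(x)}e^{W(y)}\,dx\,dy.
\]
Taking $X=x\zeta(x/r)$ and letting $r\to\infty$ gives the identity, by dominated convergence. Consequently $1=1/m_1+1/m_2\ge(1+1/\theta)\log N_\infty$. \qed

\subsection{Proof of Theorem \ref{sharp}(ii)}
Constants may now depend on the sequence. By H\"older's inequality and Proposition \ref{rellich}, the assumption $E=O(\sigma)$ implies that $\int v^p$, $\int u^q$ and $I$ are $O(\sigma)$. Let $\fa,\fb,\fe$ be the weak limits on $\overline\O$ of $\sigma^{-1}v^pdx$, $\sigma^{-1}u^qdx$ and $\sigma^{-1}v^Pdx$. The bound on $I$ gives $\fe(\de\O)=0$, and $\fe\ne0$ by \eqref{Emin}.

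\medskip\noindent\emph{Step 1.} {\it We claim that $\sigma^{-1}u^Qdx$ also tends to $\fe$, that $\fe$ is carried by finitely many points $x_j$, and that the masses $\fa_j,\fb_j,\fe_j$ of the three measures at $x_j$ satisfy}
\begin{equation}\label{atoms}
\fe_j\ge4\pi e,\qquad\fa_j\fb_j=4\pi\fe_j .
\end{equation}
In $C^2$ domains this is in \cite[Propositions 2.6 and 2.8]{GP}. We give a proof, part of which will be reused at a smaller scale.

For smooth $\chi$ we have
\begin{equation}\label{comm}
\int\chi(v^P-u^Q)=\iint(\chi(x)-\chi(y))G(x,y)v^p(x)u^q(y)\,dx\,dy.
\end{equation}
The kernel $(\chi(x)-\chi(y))G(x,y)$ is bounded, so this is $O(\sigma^2)$, and the first assertion follows. For the same reason, if $0\le\chi\le1$,
\[
\int\chi^2v^P=\int\chi u^q\,G[\chi v^p]+O(\sigma^2)\le\Lambda\Big(\int\chi v^P\Big)^{p/P}\Big(\int\chi u^Q\Big)^{q/Q}+O(\sigma^2).
\]
By \eqref{Emin}, $4\pi e\int\chi^2d\fe\le(\int\chi\,d\fe)^2$. As in Lions' concentration-compactness lemma \cite{Li}, every open set then has $\fe$-measure zero or at least $4\pi e$. So $\fe$ is a finite sum of atoms of at least this mass.

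For $X$ supported in a fixed compact subset of $\O$, Green's formula gives
\begin{equation}\label{poh}
\begin{split}
\int F\dv X&=-\int X\cdot(v^p\nabla v+u^q\nabla u)\\
&=\frac1{2\pi}\iint k_X(x,y)v^p(x)u^q(y)\,dx\,dy+O(\sigma^2\|X\|_\infty).
\end{split}
\end{equation}
Take $X=(x-x_j)\zeta((x-x_j)/r)$. Then $\dv X$ and $k_X$ are bounded independently of $r$. Moreover, $k_X=1$ if $x,y\in B_r(x_j)$, and $k_X=O(\sqrt r)$ unless $x,y\in B_{\sqrt r}(x_j)$. Divide by $\sigma^2$, pass to the limit along the sequence, and then let $r\to0$. Since $\sigma^{-2}F\,dx$ tends to $\fe$, we get $2\fe_j=\fa_j\fb_j/2\pi$.

\medskip\noindent\emph{Step 2. The case $\ell_\infty=0$.}
Here $M,N$ have limits $M_\infty\le e^{1/(1+\theta)}$ and $N_\infty\le e^{1-1/(1+\theta)}$, by part (i). Clearly $\fe_j\le M_\infty\fb_j$ and $\fe_j\le N_\infty\fa_j$. Multiplying these and using \eqref{atoms}, we find
\[
4\pi e\le\fe_j\le4\pi M_\infty N_\infty\le4\pi e.
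\]
So equality holds throughout, which proves (ii) in this case.

\medskip\noindent\emph{Step 3. The set where $u^q$ lives.}
From now on $\ell_\infty>0$. Then $p\le C\log q$, $\theta=\infty$ and $p\sigma\to1$. By Lemma \ref{compare} and \eqref{Mbound},
\begin{equation}\label{osc}
M\to1,\qquad 0\le M-u\le C\frac{\log q}q\quad\text{on }\{u^q\ge1/q\}.
\end{equation}
Hence $\int|u^Q-u^q|=o(\sigma)$. So $\fb=\fe$, and $\fa_j=4\pi$ by \eqref{atoms}. Fix an atom, say $x_1$. By part (i) and \eqref{atoms}, it remains to prove that
\begin{equation}\label{goal}
N\ge(1-o(1))\frac{\fe_1}{4\pi}\Theta(\ell).
\end{equation}

Choose $B=B_{r_0}(x_1)$ such that $B_{3r_0}(x_1)\subset\O$ contains no other atom, and let
\[
S=\{x\in B_{2r_0}(x_1):u^q>1/q\},\qquad m=\int_Su^q=\frac{\fe_1+o(1)}p,\qquad\mu=\frac{u^q\mathbf 1_S\,dx}m.
\]
Since $u(x)\le CP(\int_{B_r(x)}v^P)^{p/P}+C_r\sigma$, we have $u\to0$ locally uniformly away from the atoms. Thus $S$ shrinks to $x_1$. Set
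\[
\rho=\diam S\to0,\qquad L=\log(1/\rho),\qquad s=2L/p.
\]
For each solution we place the origin at the barycenter of the probability measure $\mu$, so that $S\subset\overline{B_\rho}$. By Green's formula,
\begin{equation}\label{vrep}
v(x)=\frac m{2\pi}\Big(\int\log\frac1{|x-y|}\,d\mu(y)+h(x)\Big),\qquad|h|+|\nabla h|\le C\quad\text{in }B.
\end{equation}

\medskip\noindent\emph{Step 4.} {\it We claim that $\liminf s\ge1$.}

Suppose $s\to s_\infty<1$. Let $G_L=\min(G,L/2\pi)$, so that $0\le G-G_L\le\log^+(d_\O\rho/|x-y|)$. At points of size $O(\rho)$, \eqref{G1} and $\fa_1=4\pi$ give
\begin{equation}\label{GL}
G_L[u^q]\ge\frac{s_\infty\fb_1}{4\pi}-o(1),\qquad G_L[v^p]\le s_\infty+o(1).
\end{equation}
Take points $\xi\in\overline S$ with $\xi/\rho\to z$. Push the measures $\sigma^{-1}v^pdx$, $\sigma^{-1}u^qdx$, $\sigma^{-1}v^Pdx$ forward by $x\mapsto x/\rho$, and let $\hat\fa,\hat\fb,\hat\fe$ be the masses at $z$ of their vague limits. For each $r>0$, by \eqref{GL} and H\"older's inequality,
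\[
1-o(1)\le u(\xi)\le s_\infty+o(1)+CP\Big(\int_{B_{r\rho}(\xi)}v^P\Big)^{p/P}.
\]
Hence $\hat\fe>0$. Applying \eqref{poh} as before, with $X=(x-\rho z)\zeta((x-\rho z)/(r\rho))$, and using $P/Q\to0$, we get $\hat\fa\hat\fb=4\pi\hat\fe$. In particular $\hat\fb>0$.

Now use \eqref{comm} with $\chi(\cdot/\rho)$, where $0\le\chi\in C_c^\infty(\R^2)$. Replacing $G$ by $G_L$ changes the right-hand side by $O(\sigma^2)$. We divide by $\sigma$, apply \eqref{GL}, and then let $\chi$ decrease to $\mathbf 1_{\{z\}}$. Since $\fb_1\ge\hat\fb$, this gives
\[
\hat\fe-\hat\fb\ge\frac{s_\infty\fb_1}{4\pi}\hat\fa-s_\infty\hat\fb\ge s_\infty(\hat\fe-\hat\fb).
\]
So $\hat\fe\ge\hat\fb$, and therefore $\hat\fa\ge4\pi$. As $\diam S=\rho$, there are two such points $z$ at distance one. This implies $\fa_1\ge8\pi$, a contradiction.

We may thus assume that $p/L\to\gamma\in[0,2]$.

\medskip\noindent\emph{Step 5. Splitting $u$.}
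Let $K$ be a large number. In this step and the next, constants are independent of $K$, while $o(\cdot)$ refers to the limit with $K$ fixed. Put
\[
\tau(r)=\frac m{2\pi}\Big(\log\frac1r+h(0)\Big),\qquad T=\tau(\rho),\qquad t=\tau(K\rho),\qquad t_0=\tau(e^{-\sqrt L}).
\]
Then $t_0/t\le2/\sqrt L$ eventually, and
\begin{equation}\label{levels}
T=(1+o(1))\frac{\fe_1s}{4\pi}\ge e-o(1),\qquad(t/T)^p\to K^{-\gamma},\qquad 1+Lt_0^p=o(t^p).
\end{equation}
Define $f=(v^p-t^p)^+\mathbf 1_B$, $u_1=\Gamma*f$ and $u_2=u-u_1$.

{\it We claim that, far enough along the sequence,}
\begin{equation}\label{u2}
\nabla u_2(y)=\nabla u_2(0)-\tfrac12t^p\big(y+O(\rho/K)\big)\qquad\text{for }|y|\le\rho.
\end{equation}

Let $D_\lambda=\{x\in B:v>\lambda\}$. By \eqref{vrep}, $v(x)=\tau(|x|)+mO(\rho/|x|+|x|)$ in $B\setminus B_{2\rho}$, while $v\ge\tau(4\rho)$ in $B_{2\rho}$. It follows that
\begin{equation}\label{disks}
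B_{r(1-C/K)}\subset D_{\tau(r)}\subset B_{r(1+C/K)}\qquad\text{for }K\rho\le r\le e^{-\sqrt L}.
\end{equation}
In particular $f$ is supported in $B_{2K\rho}$. Now
\[
u_2=\big(u-\Gamma*(v^p\mathbf 1_B)\big)+\Gamma*\big(\min(v,t_0)^p\mathbf 1_B\big)+\int_{t_0}^tp\lambda^{p-1}\,\Gamma*\mathbf 1_{D_\lambda}\,d\lambda.
\]
The first term is harmonic and bounded in a fixed neighborhood of $x_1$, so its gradient varies by $O(\rho)$ in $B_\rho$. The gradient of the second varies by $O(t_0^p\rho L)$, by the log-Lipschitz estimate for potentials of bounded densities. By \eqref{disks}, $D_{\tau(r)}$ differs from $B_r$ by a set of area $O(r^2/K)$, at distance at least $r/2$ from $B_\rho$. So the Hessian of $\Gamma*\mathbf 1_{D_\lambda}$ equals $-\frac12\mathrm{Id}+O(1/K)$ in $B_\rho$, for $t_0\le\lambda\le t$. With \eqref{levels}, this proves \eqref{u2}.

\medskip\noindent\emph{Step 6.} {\it We claim that $\rho^2T^p=O(q^{-1}\log q)$.}

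Otherwise, along a subsequence, $q^{-1}\log q=o(\rho^2t^p)$ for every fixed $K$. Since $u$ is constant on $\de S$, integration by parts gives
\begin{equation}\label{virial}
\int\nabla u\,d\mu=0,\qquad-\int y\cdot\nabla u\,d\mu=\frac2{mQ}\int_S(u^Q-q^{-Q/q})\le\frac Cq .
\end{equation}
Let $\mathcal F=\mathbf 1_B\int_0^v(\lambda^p-t^p)^+d\lambda$, so that $\nabla\mathcal F=f\nabla v$. Then $\int f\nabla v=0$ and $\int fx\cdot\nabla v=-2\int\mathcal F$. We insert \eqref{vrep} in these two identities and use $x\cdot(x-y)+y\cdot(y-x)=|x-y|^2$, obtaining
\begin{equation}\label{virial1}
2\pi\int\nabla u_1\,d\mu=\int f\nabla h,\qquad
-2\pi\int y\cdot\nabla u_1\,d\mu=\int f-\frac{4\pi}m\int\mathcal F-\int f\,x\cdot\nabla h.
\end{equation}

In a bounded planar open set $D$, the $H^1_0$ solution of $-\D w=1$ satisfies the isoperimetric bound $w\le|D|/4\pi$ (see \cite{Ta}). Testing the equation for $v$ with this function, we get for $\lambda\ge t$
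\[
\int_{D_\lambda}(v-\lambda)\le\frac{|D_\lambda|}{4\pi}\int_{D_\lambda}u^q\le\frac{|D_\lambda|}{4\pi}\Big(m+\frac{|B_{2K\rho}|}q\Big)\le(1+\rho)\frac{m|D_\lambda|}{4\pi}.
\]
Multiplying by $p\lambda^{p-1}$ and integrating over $\lambda\ge t$ gives $\frac{4\pi}m\int\mathcal F\le(1+\rho)\int f$. Hence $-\int y\cdot\nabla u_1\,d\mu\ge-CK\rho\int f$.

Let $\hat f(x)=t^{-p}f(\rho x)$, and let $\hat\mu$ be the image of $\mu$ under $y\mapsto y/\rho$, with weak limit $\mu_\infty$. Since $\int y\,d\mu=0$, the last inequality and \eqref{u2}, \eqref{virial}, \eqref{virial1} yield
\begin{align}
\int|y|^2d\hat\mu&\le\frac CK+o(1)+CK\rho\int\hat f,\label{var}\\
|\nabla u_2(0)|&\le C\rho t^p\Big(\frac1K+\rho\int\hat f\Big).\label{force}
\end{align}
By \eqref{vrep}, for $x\in B_{2K}$,
\[
\frac{v(\rho x)}t=1+\frac m{2\pi t}\big(\Pi(x)+o(1)\big),\qquad\Pi(x)=\int\log\frac K{|x-y|}\,d\hat\mu(y),
\]
where $\gamma':=pm/(2\pi t)\to\gamma$. Thus $\hat f\le2e^{\gamma'\Pi}$. By Jensen's inequality, as in \cite{BM}, $\hat f$ is bounded in $L^r$ near any point $z$ for which $r\gamma\mu_\infty(\{z\})<2$.

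If $\mu_\infty$ were not a Dirac mass, then $\int\hat f$ would be bounded for each $K$, because $\gamma\le2$. Then \eqref{var} would give $\int|y|^2d\mu_\infty\le C/K$ for all large $K$, which is absurd. So $\mu_\infty$ is a Dirac mass, necessarily $\delta_0$. Consequently $\Pi\to\log(K/|x|)$ in $L^1_{\rm loc}$, and $\hat f$ is bounded in $L^3$ outside $B_{1/8}$. It therefore converges in $L^2(\R^2\setminus B_{1/8})$ to the radial function $((K/|x|)^\gamma-1)^+$.

Choose $z$ with $\rho z\in S$ and $1/3\le|z|\le1$. The function $x\mapsto\log(|x-z|/|x|)$ is at least $\log(5/3)$ in $B_{1/8}$, and has nonnegative mean on every circle centered at $0$. Hence
\[
\frac{u_1(0)-u_1(\rho z)}{\rho^2t^p}=\frac1{2\pi}\int\log\frac{|x-z|}{|x|}\,\hat f(x)\,dx\ge c\int_{B_{1/8}}\hat f-o(1).
\]
On the other hand, by \eqref{u2} and \eqref{force},
\[
\frac{u_2(0)-u_2(\rho z)}{\rho^2t^p}\ge\frac1{36}-\frac CK-C\rho\int_{B_{1/8}}\hat f-o(1).
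\]
Fixing $K$ large and adding, we get $u(0)-u(\rho z)\ge\rho^2t^p/72$. This contradicts \eqref{osc}, and the claim is proved.

\medskip\noindent\emph{Step 7. Conclusion.}
Taking logarithms in Step 6 and dividing by $p$, we obtain $s-\log T\ge(1-o(1))\ell$. By \eqref{levels} and \eqref{atoms}, $\log T\ge1+\log s-o(1)$. Thus
\[
s-1-\log s\ge(1-o(1))\ell.
\]
Since $\liminf s\ge1$, it follows that $s\ge(1-o(1))\Theta(\ell)$. Finally, $N\ge\tau(4\rho)=(1+o(1))T$, so \eqref{levels} gives \eqref{goal}. Theorem \ref{sharp} is proved. \qed

\section{Least energy solutions}

In this section $(u,v)$ is a least energy solution.

\subsection{Proof of the lower bounds in Theorem \ref{main}}
Since $p\le q$, the bound for $M$ is contained in Lemma \ref{compare}. We have $\Phi(p,q)\ge1+\ell$. So by \eqref{Emin} and Theorem \ref{sharp}(ii), there is $p_0=p_0(\O)$ such that $N\ge(1+\ell)/2$ if $p\ge p_0$.

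Let then $p\le p_0$, and let $C_3\ge3$ be a large constant. Note that $1/p<\beta$. If $\log Q\le C_3(1+1/p)$, then $1+\ell\le C^{1+\beta}$, and Lemma \ref{compare} suffices again. So we assume
\begin{equation}\label{Qlarge}
\log Q\ge C_3(1+1/p).
\end{equation}
Then $pq-1=pQ-P\ge2P$, so $\alpha\le1$ and $M\ge c$. By \eqref{decay}, $u$ attains its maximum at a point $x_u$ with $d(x_u)\ge c$.

\medskip\noindent\emph{Step 1. H\"older's inequality for $u(x_u)$ is almost an equality.}
Let
\[
\Lambda_\infty=\max_{x\in\O}\|G(x,\cdot)\|_P.
\]
By \eqref{G1} and \eqref{G2}, $c\le\Lambda_\infty\le C$, and the maximum is attained at a point $\bar x$ with $d(\bar x)\ge c$. The function $f=(G(\bar x,\cdot)/\Lambda_\infty)^p$ has unit norm in $L^{P/p}$, is bounded in $L^3$, and satisfies $G[f](\bar x)=\Lambda_\infty$. By the interior gradient estimate, $G[f]\ge(1-C/Q)\Lambda_\infty$ in $B_{1/Q}(\bar x)$. Hence $\Lambda\ge(\pi Q^{-2})^{1/Q}(1-C/Q)\Lambda_\infty$. Since $M\ge|\O|^{-1/Q}\|u\|_Q$, we deduce from \eqref{least} that
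\begin{equation}\label{almost}
\Lambda\ge(1-\eta)\Lambda_\infty,\qquad M\ge(1-\eta)\Lambda_\infty\|v\|_P^p,\qquad\text{with }\eta=C\frac{\log Q}Q.
\end{equation}

\medskip\noindent\emph{Step 2. Comparison of $v$ with a Green function.}
Let $\lambda=\|v\|_P/\Lambda_\infty$ and $g=\lambda G(x_u,\cdot)$. Then $\int g^P\le E$ and $\int gv^p=\lambda M\ge(1-\eta)E$. So the nonnegative quantity $\Psi(g,v)=g^P-Pgv^p+pv^P$ satisfies
\[
\int_\O\Psi(g,v)\le P\eta E\le C\eta\lambda^P.
\]
Let $T=\max(N,\lambda)$ and $0<\eps\le1$. By \eqref{G1}, $g\ge(1+\eps)T$ in a ball of area at least $ce^{-4\pi(1+\eps)T/\lambda}$. For $g\ge v$, the function $\Psi$ increases in $g$ and decreases in $v$. So in that ball
\[
\Psi(g,v)\ge T^P\big((1+\eps)^P-1-P\eps\big)\ge\tfrac14p\eps^2\lambda^P.
\]
Comparing the last two estimates, we obtain
\begin{equation}\label{Tlow}
4\pi(1+\eps)\frac T\lambda\ge\log Q-\log\frac{C\log Q}{p\eps^2}.
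\end{equation}
Take $\eps=1$. If $C_3$ in \eqref{Qlarge} is large, then $T/\lambda\ge(\log Q)/16\pi>1$, and so $T=N$. Finally, $M\le\Lambda_\infty\|v\|_P^p$ gives
\begin{equation}\label{lambda}
\lambda\ge M^{1/p}\Lambda_\infty^{-P/p}\ge c^{1/p}\ge C^{-\beta}.
\end{equation}
Hence $N\ge C^{-1-\beta}(1+\ell)$, and the proof of Theorem \ref{main} is complete. \qed

\subsection{Proof of Theorem \ref{fixed}}
The two steps above apply to any fixed $p$ and all large $q$, with constants depending on $p$. Since $\alpha\to0$, Lemma \ref{compare} gives $\liminf M\ge1$. Using \eqref{Tlow} and \eqref{lambda}, and letting $\eps\to0$ at the end, we get
\[
\liminf_{q\to\infty}\frac N{\log q}\ge\frac1{4\pi}\Lambda_\infty^{-P/p}.
\]
Conversely, by \eqref{least} and \eqref{almost}, $\int u^q\le|\O|^{1/Q}E^{q/Q}\le\Lambda_\infty^{-P/p}+o(1)$. Let $t=\log Q+P\log^+N$, which equals $(1+o(1))\log q$ by \eqref{bounds}, and let $r=e^{-t/2}$. Since $M^q\le e^t$, \eqref{G1} gives
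\[
N\le\frac1{2\pi}\log\frac{d_\O}r\int_\O u^q+\frac14M^qr^2\le\Big(\frac1{4\pi}\Lambda_\infty^{-P/p}+o(1)\Big)\log q.
\]
This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AST} N. Abatangelo, A. Salda\~na and H. Tavares, \emph{An asymptotic relationship between Lane--Emden systems and the 1-bilaplacian equation}, arXiv:2312.16696.

\bibitem{AG} Adimurthi and M. Grossi, \emph{Asymptotic estimates for a two-dimensional problem with polynomial nonlinearity}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{Ba} L. Battaglia, \emph{Uniform bounds for solutions to elliptic problems on simply connected planar domains}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).

\bibitem{CK} S. Chanillo and M. Kiessling, \emph{Conformally invariant systems of nonlinear PDE of Liouville type}, Geom. Funct. Anal. 5 (1995).

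\bibitem{CLZ} Z. Chen, H. Li and W. Zou, \emph{Asymptotic behavior of positive solutions to the Lane--Emden system in dimension two}, arXiv:2204.03422.

\bibitem{Da} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977).

\bibitem{De} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991).

\bibitem{DGIP} F. De Marchis, M. Grossi, I. Ianni and F. Pacella, \emph{$L^\infty$-norm and energy quantization for the planar Lane--Emden problem with large exponent}, Arch. Math. 111 (2018).

\bibitem{Ga} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969, Chapter II.

\bibitem{GP} Q. Guo and Y. Pu, \emph{Concentration of positive solutions to the planar Lane--Emden system with two large exponents}, arXiv:2612.03324.

\bibitem{JK} D. Jerison and C. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981).

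\bibitem{KS1} N. Kamburov and B. Sirakov, \emph{Uniform a priori estimates for positive solutions of the Lane--Emden equation in the plane}, arXiv:1802.00843.

\bibitem{KS2} N. Kamburov and B. Sirakov, \emph{Uniform a priori estimates for positive solutions of the Lane--Emden system in the plane}, arXiv:2205.02587.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985).

\bibitem{RW} X. Ren and J. Wei, \emph{On a two-dimensional elliptic problem with large exponent in nonlinearity}, Trans. Amer. Math. Soc. 343 (1994).

\bibitem{SZ} J. Serrin and H. Zou, \emph{Non-existence of positive solutions of Lane--Emden systems}, Differential Integral Equations 9 (1996).

\bibitem{So} Ph. Souplet, \emph{The proof of the Lane--Emden conjecture in four space dimensions}, Adv. Math. 221 (2009).

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976).

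\bibitem{Th} P.-D. Thizy, \emph{Sharp quantization for Lane--Emden problems in dimension two}, arXiv:1802.01931.

\bibitem{Ve} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984).

\end{thebibliography}

\end{document}
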